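# Bayesian tolerance intervals with guaranteed confidence in linear mixed models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the shortest two-sided Bayesian tolerance interval under the reference prior is a frequentist tolerance interval in balanced one-way, nested and random coefficient models. This holds for all sample sizes, confidence levels and variance components, provided the content is at least $2\Phi(\sqrt3)-1=0.9167\ldots$. The threshold is sharp, but at content 0.90 it suffices to lengthen the interval by 0.02%. For crossed designs, all unbalanced one-way designs and a class of unbalanced nested designs, we give a modified interval with the same guarantee at every content.

## 1 Introduction

A *$(\delta,\alpha)$-tolerance interval* should contain a fraction $1-\delta$ of a population with confidence $1-\alpha$. In quality control the variance of the population is usually a sum of components, due to batches, runs and replicates, and the number of batches is small. The confidence must therefore be right in small samples.

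For a single normal sample the problem goes back to Wald and Wolfowitz [18] and has an exact solution. With several variance components, the two-sided intervals in use rest on approximations and numerical checks. See Mee [10], Beckman and Tietjen [2], Liao and Iyer [9], Hoffman and Kringle [6], Sharma and Mathew [14], and the book [8]. Syring, Miguez and Niemi [15] obtained finite-sample guarantees for prediction intervals, which control only the expected content.

Bayesian tolerance regions were introduced by Aitchison [1] and applied to mixed models by Wolfinger [19]. Chen and van der Vaart [4] showed how to compute the shortest Bayesian interval from a posterior sample, and proved that its frequentist confidence tends to $1-\alpha$ under a Bernstein–von Mises theorem. Ong and Mukerjee [11] studied higher-order matching in balanced one-way and nested models. Both justifications are asymptotic. In the simulations of [4], with six groups and vague priors, the confidence of a nominal 95% interval was as low as 90.7%.

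The closest finite-sample result concerns a different problem. Robinson [13] observed numerically that the Behrens–Fisher interval for a difference of means is conservative, and Taraldsen [16] recently proved this by comparison with a weighted geometric mean. We use this device too, but it is not enough here. A two-sided tolerance interval is not a confidence interval for a real parameter, and the weights in the geometric mean would have to depend on the unobserved error of its centre.

In this paper we prove that, in balanced one-way, nested and random coefficient models, the interval of [4] under the reference prior has confidence at least $1-\alpha$ in every finite sample if $1-\delta\ge2\Phi(\sqrt3)-1$ (Theorem 5.1). For every smaller content this fails (Theorem 5.2), and a factor depending on $\delta$ alone repairs it. We then modify the procedure to obtain the same guarantee in crossed and unbalanced designs (Theorem 6.1). To our knowledge these are the first finite-sample guarantees for two-sided Bayesian or fiducial tolerance intervals with more than one unknown variance.

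The results have two limitations. First, our prior is placed on the marginal covariance of the data. Negative draws of a variance component may be set to zero, but Theorem 5.1 does not cover a prior conditioned on positivity. Second, the interval for unbalanced data uses fiducial draws. We do not prove validity of the ordinary posterior in that case.

## 2 Definitions and notation

### 2.1 Frequentist and Bayesian intervals

We observe data $X$, and a future observation has law $N(\nu,\tau^2)$. Fix $\delta,\alpha\in(0,1)$. An interval $[A-B,A+B]$ computed from $X$ *qualifies* if its $N(\nu,\tau^2)$-probability is at least the *content* $1-\delta$. Its *confidence* is the sampling probability that it qualifies. It is a *frequentist* $(\delta,\alpha)$-tolerance interval if its confidence is at least $1-\alpha$ at every parameter value. It is a *Bayesian* one if it qualifies with posterior probability at least $1-\alpha$.

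Let $\xi=\Phi^{-1}(1-\delta/2)$, and define $\rho$ and $g$ by
$$\Phi\bigl(x+\rho(x)\bigr)-\Phi\bigl(x-\rho(x)\bigr)=1-\delta,\qquad g(x^2)=\rho(x)^2/\xi^2 .$$
The interval qualifies if and only if $B^2\ge\xi^2R$, where
$$R=\tau^2\,g\bigl((A-\nu)^2/\tau^2\bigr).\tag{2.1}$$

Primes mark simulated quantities, computed from $X$ and auxiliary variables independent of $X$. We write $\mathrm P'$ and $\mathrm E'$ for probability and expectation given $X$, and $q_\alpha(R')$ for the $(1-\alpha)$-quantile of $R'$ under $\mathrm P'$. If $R'$ is (2.1) evaluated at a posterior draw $(\nu',\tau')$, then the shortest Bayesian interval with centre $A$ has
$$B^2=\xi^2q_\alpha(R').\tag{2.2}$$
This is the half length approximated by Algorithm 2 of [4].

### 2.2 Comparison by ranks

Put $p=\mathrm P'(R'\ge R)$. Then
$$\{p<\alpha\}\subset\{R>q_\alpha(R')\}\subset\{p\le\alpha\}.\tag{2.3}$$
In the next lemma the true parameter is fixed, and all objects may depend on it.

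**Lemma 2.1.** *Let $R$, $E$ and $\omega$ be functions of $X$, with $E$ and $\omega$ independent. Let $E'$ be a function of the auxiliary variables with the same law as $E$. Suppose that, for a measurable function $L$, almost surely,*
$$L(E',\omega)\ge L(E,\omega)\quad\Longrightarrow\quad R'\ge R .$$
*Then $\mathrm P\bigl(R\le q_\alpha(R')\bigr)\ge1-\alpha$. This remains true if $q_\alpha(R')$ is replaced by the $k$th smallest of $J$ independent draws of $R'$, where $(1-\alpha)(J+1)\le k\le J$.*

*Proof.* We have $p\ge\mathrm P'\bigl(L(E',\omega)\ge L(E,\omega)\bigr)$. Given $\omega$, the right side is the upper tail probability of a random variable evaluated at that variable. Thus $p$ is stochastically at least uniform, and (2.3) gives the first claim.

The number of draws with $R'\ge R$ is binomial $(J,p)$ given $X$, and so is stochastically at least uniform on $\{0,\dots,J\}$. It is therefore at most $J-k$ with probability at most $(J-k+1)/(J+1)\le\alpha$. ∎

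By the last claim, the guarantees below can include the Monte Carlo error.

## 3 Half length for a normal future observation

Howe's approximation [7] amounts to replacing $g(\lambda)$ by $1+\lambda$. We need exact information on the difference. The function $\rho$ is even and analytic, with $\rho(0)=\xi$ and $\rho(x)/x\to1$ as $x\to\infty$. Implicit differentiation gives $\rho'(x)=\tanh z$, for $z=x\rho(x)$. Hence, with $\lambda=x^2$,
$$(\log g)'(\lambda)=\frac1{\lambda+M(\lambda)},\qquad M(\lambda)=z\coth z-\lambda.\tag{3.1}$$
As $\lambda\to0$,
$$M(\lambda)=1+\frac{\xi^2-3}3\lambda+O(\lambda^2),\qquad g(\lambda)=1+\lambda+\frac{3-\xi^2}6\lambda^2+O(\lambda^3).\tag{3.2}$$
Define
$$\bar M=\max(M,1),\qquad \bar g(\lambda)=\exp\int_0^\lambda\frac{du}{u+\bar M(u)},\qquad c_\delta^2=\sup_{\lambda\ge0}\frac{g(\lambda)}{1+\lambda}<\infty .$$

**Lemma 3.1.**

1. *$\bar M(\lambda)$ is nondecreasing and $\bar M(\lambda)/\sqrt\lambda$ is nonincreasing.*
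2. *$\bar g\le g\le c_\delta^2\,\bar g$.*
3. *$c_\delta=1$ if and only if $\xi^2\ge3$, and $c_\delta<1.0002$ if $\delta\le0.1$.*
4. *$0<\xi^2g'\le\max(\xi^2,3)$.*

*Proof.* Since $x\,dz/dx=z+\lambda\tanh z$,
$$2\lambda M'=M-\frac{z^2}{\sinh^2z}-\frac{\lambda z}{\sinh z\cosh z}
=M\Bigl(1+\frac z{\sinh z\cosh z}\Bigr)-\frac{2z^2}{\sinh^2z}.$$
By the first expression, $M/\sqrt\lambda$ decreases. By the second, $M'(\lambda)>0$ whenever $\lambda>0$ and $M(\lambda)\ge1$, because
$$(\sinh z/z)^2+\tanh z/z>2,\qquad z>0 .$$
This is the hyperbolic Wilker inequality [20]. It follows from the arithmetic–geometric mean inequality and $\sinh z\,\cosh^{-1/3}z>z$, where the left side has derivative $\frac23\cosh^{2/3}z+\frac13\cosh^{-4/3}z>1$.

Thus there is $\lambda_0\in[0,\infty]$ such that $M<1$ on $(0,\lambda_0)$, while $M$ exceeds 1 and increases on $(\lambda_0,\infty)$. This proves 1. The ratio $g/\bar g$ equals the increasing function $g(\lambda)/(1+\lambda)$ up to $\lambda_0$ and is constant afterwards. This proves 2.

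If $\xi^2>3$, then $\lambda_0=0$ by (3.2), so $g(\lambda)\le1+\lambda$. This inequality extends to $\xi^2=3$ by continuity in $\delta$, and forces $\lambda_0=0$ there too. If $\xi^2<3$, then $c_\delta>1$ by (3.2).

If $\delta\le0.1$, then $\xi^2>2.7$, so $z^2=\xi^2\lambda g\ge2.7\lambda(1+\lambda)$ for $\lambda\le\lambda_0$. The function $z\coth z$ is increasing and at least $1+z^2/3-z^4/45$. Hence, for $\lambda\le\min(\lambda_0,0.16)$,
$$0\le1-M\le\lambda\bigl(0.1-0.9\lambda+0.162\lambda(1+\lambda)^2\bigr)\le\lambda\bigl(0.1-\tfrac23\lambda\bigr).$$
Therefore $\lambda_0\le0.15$. Since $\lambda+M\ge1$, we get $2\log c_\delta\le\int_0^{\lambda_0}(1-M)\,d\lambda\le0.000375$. This proves 3.

If $\xi^2\ge3$, then $g'=g/(\lambda+M)\le1$. Moreover $\xi^2g'=\rho\tanh(x\rho)/x$ decreases with $\delta$ for fixed $x$. This proves 4. ∎

## 4 Data from a balanced mixed model

We consider models that provide independent statistics
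$$A\sim N(\nu,h\theta_0),\qquad S_j\sim\theta_j\chi^2_{f_j}\quad(j=0,\dots,K),\qquad\text{with }\ \tau^2=\theta_0+\dots+\theta_K.\tag{4.1}$$
Here $K\ge1$, the $\theta_j>0$ are unknown, and the known constant $h>0$ satisfies
$$h(f_0+1)\le1.\tag{4.2}$$
For an average over $m$ independent batches, $h=1/m$ and $f_0=m-1$, so (4.2) holds with equality.

By the *reference prior* we mean $d\nu\prod_jd\theta_j/\theta_j$ on $\mathbb R\times(0,\infty)^{K+1}$. Its posterior is sampled by
$$\theta_j'=S_j/C_j',\qquad \nu'=A+\sqrt{h\theta_0'}\,N',\tag{4.3}$$
for independent $C_j'\sim\chi^2_{f_j}$ and $N'\sim N(0,1)$.

We say that a posterior *dominates* (4.3) if it can be sampled in the same way, except that $\theta_j'\ge S_j/C_j'$, with $N'$ still independent of the $\theta'_j$ and $C'_j$. By likelihood ratio ordering, this covers every prior $d\nu\prod_j\pi_j(\theta_j)\,d\theta_j/\theta_j$ with nondecreasing $\pi_j$ and a proper posterior. Flat priors on the $\theta_j$, or on their square roots, are examples.

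In all these cases the law of $\nu'$ given $(X,\tau')$ is symmetric and unimodal about $A$. By Lemma 3.1 of [4], the shortest Bayesian interval is then centred at $A$, and so is given by (2.2).

**Example 4.1 (One-way random effects).** Let $X_{ik}=\nu+\gamma_i+e_{ik}$ for $i\le m$ and $k\le n$, where $m,n\ge2$ and the effects are independent centred normal with variances $d^2$ and $\sigma^2$. A new observation from a new batch has $\tau^2=d^2+\sigma^2$. Then (4.1) holds with $A=\bar X$ and
$$\theta_0=d^2+\frac{\sigma^2}n,\quad \theta_1=\frac{n-1}n\sigma^2,\quad S_0=\sum_i(\bar X_i-\bar X)^2,\quad S_1=\frac{n-1}n\sum_{i,k}(X_{ik}-\bar X_i)^2 .$$
The reference prior has the density $\sigma^{-2}(\sigma^2+nd^2)^{-1}$ of Box and Tiao [3], here on the whole range $d^2>-\sigma^2/n$. Setting negative draws of $d^2$ to zero increases $\theta_0'$, so the resulting draws dominate (4.3).

**Example 4.2 (Nested random effects).** In a balanced nested design of any depth, write one observation as $\bar X_i+(\bar X_{ij}-\bar X_i)+\cdots$. The terms are independent. Let $\theta_0,\theta_1,\dots$ be their variances. Then (4.1) and (4.2) hold for the grand mean and the rescaled sums of squares of the analysis of variance.

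**Example 4.3 (Random coefficients).** Let $X_i=V(\beta+\gamma_i)+e_i$ for $i\le m$, with independent $\gamma_i\sim N_q(0,D)$ and $e_i\sim N_n(0,\sigma^2I)$. Here $V$ has rank $q$ and $m,n>q$. Predict at a covariate vector $v$ with $\ell=v^T(V^TV)^{-1}v\in(0,1)$, so that $\nu=v^T\beta$ and $\tau^2=v^TDv+\sigma^2$.

The batchwise least squares estimators are i.i.d. $N_q(\beta,\Sigma)$, for $\Sigma=D+\sigma^2(V^TV)^{-1}$, and are independent of the residuals. Thus (4.1) and (4.2) hold with $\theta_0=v^T\Sigma v$ and $\theta_1=(1-\ell)\sigma^2$. Under the prior $|\Sigma|^{-a}\sigma^{-2}\,d\beta\,d\Sigma\,d\sigma^2$, the posterior law of $S_0/\theta_0$ is $\chi^2_{m-1-2(q-a)}$. The choice $a=q$ gives (4.3). Jeffreys' choice $a=(q+1)/2$ gives a posterior that dominates it.

## 5 Finite-sample justification of the Bayesian interval

We first explain the argument under Howe's approximation. Write $C_j=S_j/\theta_j$ and $\Lambda=(A-\nu)^2/\theta_0$. Then $R=\sum_jS_jP_j$, for the pivots $P_0=(1+\Lambda)/C_0$ and $P_j=1/C_j$, $j\geq1$. Likewise $R'=\sum_jS_jP_j'$ for an independent copy of the pivots.

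If each $S_j$ were a decreasing function of $P_j$, then $(S_j)$ would be the gradient at $(P_j)$ of a concave function $L$. This would give $R'-R\ge L(P')-L(P)$, and Lemma 2.1 would apply. Only $S_0$ fails to be such a function. It is, however, *stochastically* decreasing in $P_0$, and so becomes a decreasing function of $P_0$ after conditioning on an independent variable $\omega$. Lemma 3.1 allows us to carry this out for the exact function $g$.

**Theorem 5.1.** *Suppose that (4.1) and (4.2) hold and that the posterior equals or dominates (4.3). Let $[A-B,A+B]$ be the shortest Bayesian $(\delta,\alpha)$-tolerance interval. Then, for all $\delta,\alpha\in(0,1)$, the interval $[A-c_\delta B,A+c_\delta B]$ is a frequentist $(\delta,\alpha)$-tolerance interval.*

*In particular, if $1-\delta\ge2\Phi(\sqrt3)-1$, then the Bayesian interval itself is a frequentist $(\delta,\alpha)$-tolerance interval. Under the reference prior the infimum of its confidence is then exactly $1-\alpha$.*

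*Proof.* Fix the true parameter and choose units so that $\theta_0=1$. Put $t_0=\sum_{j\ge1}\theta_j$ and
$$F(\lambda,s,t)=(s+t)\,\bar g(\mu),\qquad \mu=\frac{\lambda s}{s+t}.$$
Since $\bar g-\mu\bar g'=\bar M\bar g'$, the partial derivatives are
$$(F_\lambda,F_s,F_t)=\bar g'(\mu)\,\bigl(s,\ \lambda+\bar M(\mu),\ \bar M(\mu)\bigr).\tag{5.1}$$
In particular $F$ increases in each argument. Define
$$M_0(\lambda)=\bar M\Bigl(\frac\lambda{1+t_0}\Bigr),\qquad y(\lambda)=\int_0^\lambda\frac{du}{u+M_0(u)}.$$
By Lemma 3.1, $M_0\ge1$ and $M_0(\lambda)/\sqrt\lambda$ is nonincreasing. Hence $y$ is an increasing bijection of $[0,\infty)$. Set
$$W=\log C_0,\qquad T=y(\Lambda)-W,\qquad V=-\sum_{j\ge1}\frac{\theta_j}{t_0}\log C_j .$$
Define $W',T',V'$ in the same way from the $C_j'$ and $\Lambda'=hN'^2$. Then $(T',V')$ is an independent copy of $(T,V)$.

We have $\theta_0'\ge e^{W-W'}$ and, by the arithmetic–geometric mean inequality,
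$$\sum_{j\ge1}\theta_j'\ge\sum_{j\ge1}\theta_jC_j/C_j'\ge t_0e^{V'-V}.$$
Lemma 3.1 gives $R\le c_\delta^2F(\Lambda,1,t_0)$ and $R'\ge F(\Lambda',e^{W-W'},t_0e^{V'-V})$. With the function $H$ of Lemma 5.1 below, it follows that
$$\log(R/c_\delta^2)\le H(T+W),\qquad \log R'\ge V'-V+H\bigl(T'+W-(V'-V)\bigr).\tag{5.2}$$

By Lemma 5.2, $W=w(T,\omega)$, where $w$ is nonincreasing in its first argument and $\omega$ is independent of $T$. As $\omega$ is a function of $(\Lambda,C_0)$, it is independent of $(T,V)$. Let $\Psi_\omega$ be the function that Lemma 5.3 attaches to $w(\cdot,\omega)$. Then (5.2) yields
$$\Psi_\omega(T')+V'\ge\Psi_\omega(T)+V\quad\Longrightarrow\quad c_\delta^2R'\ge R .$$
Lemma 2.1 with $E=(T,V)$ proves the first assertion. The second follows from part 3 of Lemma 3.1.

Finally, under (4.3) let $t_0\to0$. Then $p$ tends almost surely to $\mathrm P'\bigl(g(\Lambda')/C_0'\ge g(\Lambda)/C_0\bigr)$, which is uniformly distributed. By (2.3) the confidence tends to $1-\alpha$. ∎

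The next three lemmas use the notation of this proof.

**Lemma 5.1.** *There is a convex, continuously differentiable $H:\mathbb R\to\mathbb R$ with $0<H'<1$ such that, for all $\lambda\ge0$, $s>0$ and $v\in\mathbb R$,*
$$\log F(\lambda,s,t_0e^v)\ge v+H\bigl(y(\lambda)+\log s-v\bigr),$$
*with equality if $s=1$ and $v=0$.*

*Proof.* Define $H(u)=\log(e^u+t_0)$ for $u\le0$, and $H(y(\lambda))=\log F(\lambda,1,t_0)$ for $\lambda\ge0$. By (5.1),
$$H'(y(\lambda))=\frac{\lambda+M_0(\lambda)}{\lambda+(1+t_0)M_0(\lambda)}.$$
This lies in $(0,1)$ and is nondecreasing, because $\lambda/M_0(\lambda)$ is. At $\lambda=0$ it equals the left derivative $1/(1+t_0)$. So $H$ has the stated shape.

As $F$ is homogeneous of degree one in $(s,t)$, it suffices to prove the inequality for $v=0$. Fix $u$ and move along the curve $s=e^{u-y(\lambda)}$. By (5.1),
$$\frac d{d\lambda}F(\lambda,s,t_0)=\frac{s\,\bar g'(\mu)}{\lambda+M_0(\lambda)}\Bigl[\bar M\Bigl(\frac\lambda{1+t_0}\Bigr)-\bar M\Bigl(\frac{\lambda s}{s+t_0}\Bigr)\Bigr].$$
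Since $\bar M$ is nondecreasing, this is nonpositive while $s>1$ and nonnegative once $s<1$. The minimum along the curve is thus attained at $s=1$ if $u\ge0$, and at $\lambda=0$ if $u\le0$. In both cases it equals $e^{H(u)}$. ∎

**Lemma 5.2.** *Under (4.2) there is a function $\omega$ of $(T,W)$, independent of $T$, such that $W=w(T,\omega)$ with $u\mapsto w(u,\omega)$ nonincreasing.*

*Proof.* Write the density of $y(\Lambda)$ as $k(y)e^{-f_0y/2}$, for $y>0$. Since $\Lambda\sim h\chi_1^2$,
$$k(y(\lambda))\propto\Bigl(\sqrt\lambda+\frac{M_0(\lambda)}{\sqrt\lambda}\Bigr)\exp\Bigl(-\frac\lambda{2h}+\frac{f_0\,y(\lambda)}2\Bigr).$$
As $M_0(\lambda)/\sqrt\lambda$ is nonincreasing and locally Lipschitz, the logarithmic derivative in $\lambda$ is almost everywhere at most
$$\frac{1+f_0}{2(\lambda+M_0(\lambda))}-\frac1{2h}\le0 .$$
Hence $k$ is nonincreasing.

The density of $W$ is proportional to $e^{f_0x/2}\ell(x)$, where $\ell(x)=\exp(-e^x/2)$ is decreasing. Given $T=u$, the density of $W$ is therefore proportional to $k(u+x)\ell(x)$ on $x>-u$. Let $G_u$ be its distribution function. Then $G_u(a)=0$ for $u\le-a$, while for $u>-a$,
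$$\frac{G_u(a)}{1-G_u(a)}=\frac{\int_0^{u+a}k(y)\,\ell(y-u)\,dy}{\int_a^\infty k(u+x)\,\ell(x)\,dx}.$$
The numerator is nondecreasing in $u$ and the denominator is nonincreasing. So $G_u(a)$ is nondecreasing in $u$. Take $\omega=G_T(W)$, which is uniform given $T$, and $w(u,\omega)=G_u^{-1}(\omega)$. ∎

**Lemma 5.3.** *Let $w:\mathbb R\to\mathbb R$ be nonincreasing. Put $\Gamma=H'/(1-H')$ and $\Psi(u)=\int_0^u\Gamma(x+w(x))\,dx$. If $v\ge\Psi(u)-\Psi(x)$, then*
$$v+H\bigl(x+w(u)-v\bigr)\ge H\bigl(u+w(u)\bigr).$$

*Proof.* The left side increases with $v$, so we may take $v=\Psi(u)-\Psi(x)$. For fixed $u$ it is then a locally Lipschitz function of $x$, equal to the right side at $x=u$. Almost everywhere its derivative is a positive multiple of
$$\Gamma\bigl(x+w(u)-v\bigr)-\Gamma\bigl(x+w(x)\bigr).$$
The function $\Gamma$ is positive and nondecreasing. For $x>u$ we have $v<0$ and $w(u)\ge w(x)$, so the derivative is nonnegative. For $x<u$ these inequalities are reversed. Hence the minimum is at $x=u$. ∎

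### 5.1 Content below the threshold

The condition on the content cannot be relaxed, for any number of batches or any confidence level.

**Theorem 5.2.** *Let $1-\delta<2\Phi(\sqrt3)-1$, $\alpha\in(0,1)$ and $m\ge2$. There exist $n$ and $d^2,\sigma^2>0$ such that, in Example 4.1, the shortest Bayesian $(\delta,\alpha)$-tolerance interval under the reference prior has confidence less than $1-\alpha$. The same holds if the prior is restricted to $d^2\ge0$.*

*Proof.* Now let $F(\lambda,s,t)=(s+t)g(\mu)$, with $\mu$ as before. Formula (5.1) holds without bars, and $\lambda+M(\mu)\ge\mu+M(\mu)>0$. So $F$ increases strictly in $s$.

Choose $\theta_0=1$ and $\theta_1=t$, which gives $d^2>0$ when $n>t+1$. As $n\to\infty$, we have $\theta_1'\to t$ in probability, and the posterior probability of $d^2\ge0$ tends to one. Under either prior, $p$ therefore tends in probability to
$$p_t=\mathrm E'G\bigl(W-\log s_t(\Lambda,\Lambda')\bigr).$$
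Here $G$ is the distribution function of $W$, and $s_t(\lambda,\lambda')$ solves $F(\lambda',s,t)=F(\lambda,1,t)$. By (2.3) it suffices to show that $\mathrm P(p_t<\alpha)>\alpha$ for large $t$.

Put $a=(3-\xi^2)/6>0$. The function $\chi(\mu)=(g(\mu)-1)/\mu$ is bounded away from zero and infinity, and equals $1+a\mu+O(\mu^2)$ near zero. Since $F-t=s(1+\lambda\chi(\mu))$,
$$\log\bigl(F(\lambda,s,t)-t\bigr)=\log s+\log(1+\lambda)+e_t(\lambda,s)/t .$$
Here $|e_t|\le C\min(t,\lambda s)$ for a constant $C$, and $e_t\to as\lambda^2/(1+\lambda)$ locally uniformly as $t\to\infty$. The bound gives $(1+\lambda')s_t\le e^{2C}(1+\lambda)$. Consequently
$$\log s_t=\log\frac{1+\lambda}{1+\lambda'}+\frac{r_t(\lambda,\lambda')}t,$$
where, for a constant $C_1$ and $\psi(\lambda)=\lambda^2/(1+\lambda)^2$,
$$|r_t|\le C_1(1+\lambda),\qquad r_t\to a(1+\lambda)\bigl(\psi(\lambda)-\psi(\lambda')\bigr).$$

Let $x$ solve $\mathrm E\,G(x+\log(1+\Lambda))=\alpha$. Then $p_t<\alpha$ if and only if $W<x+\log(1+\Lambda)+k_t(\Lambda)/t$, where $k_t(\lambda)$ is defined by
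$$\mathrm E'\,G\Bigl(x+\log(1+\Lambda')+\frac{k_t(\lambda)-r_t(\lambda,\Lambda')}t\Bigr)=\alpha .$$
Strict monotonicity of $G$ gives $|k_t(\lambda)|\le C_1(1+\lambda)$.

Let $\tilde{\mathrm E}$ refer to the law of $\Lambda$ reweighted by $G'(x+\log(1+\Lambda))$, and let $\kappa>0$ be the mean of this weight. The density $G'$ is bounded and continuous. Linearizing the last display, by dominated convergence, gives $k_t(\lambda)\to a(1+\lambda)\bigl(\psi(\lambda)-\tilde{\mathrm E}\psi(\Lambda)\bigr)$. A second application of dominated convergence gives
$$t\bigl(\mathrm P(p_t<\alpha)-\alpha\bigr)\to a\kappa\ \widetilde{\mathrm{cov}}\bigl(\Lambda,\psi(\Lambda)\bigr).$$
The limit is positive because $\psi$ is strictly increasing. ∎

## 6 Data from crossed and unbalanced designs

In a crossed design the variance of the centre involves several components. In an unbalanced design the sums of squares are not scaled chi-square variables. The following structure allows for both.

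Let $Y_0,\dots,Y_K$ be independent centred normal vectors of contrasts, of dimensions $f_k\ge1$, with covariance matrices
$$\Sigma_k=\tau_k^2I-\sum_{j<k}\tau_j^2D_{kj},\qquad \tau_K=\tau.\tag{6.1}$$
The $D_{kj}$ are known and positive semidefinite. Let $A$ have mean $\nu$ and variance at most $h\tau^2$, for a known $h$. Assume that $(A,Y_0,\dots,Y_K)$ is nonsingular normal. With $C_k'$ and $N'$ as in (4.3), draw recursively
$$\tau_k'^2=\lambda_{\max}\Bigl(\frac{Y_kY_k^T}{C_k'}+\sum_{j<k}\tau_j'^2D_{kj}\Bigr),\qquad \tau'=\tau_K',\tag{6.2}$$
where $\lambda_{\max}$ denotes the largest eigenvalue.

To allow for dependence between the centre and the contrasts, let $b$ and $\eta^2$ be the conditional mean and variance of $A-\nu$ given the $Y_k$. Define the statistic
$$\Delta=\sup\frac{b^2}{1-\eta^2/(h\tau^2)},$$
where the supremum is over the variance parameters and $0/0=0$. If $A$ is independent of the contrasts, then $\Delta=0$.

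**Theorem 6.1.** *Under these assumptions, for all $\delta,\alpha\in(0,1)$, the interval $[A-B,A+B]$ with*
$$B^2=\xi^2\,q_\alpha\bigl(\tau'^2g(hN'^2)\bigr)+\max(\xi^2,3)\,\Delta\tag{6.3}$$
*is a frequentist $(\delta,\alpha)$-tolerance interval.*

*Proof.* Put $C_k=Y_k^T\Sigma_k^{-1}Y_k$, and let $e_k$ be the unit vector in the direction of $\Sigma_k^{-1}Y_k$. By spherical symmetry of $\Sigma_k^{-1/2}Y_k$, the $C_k$ are independent $\chi^2_{f_k}$ variables, independent of $\omega=(e_0,\dots,e_K)$. Also $(e_k^TY_k)^2=C_k\,e_k^T\Sigma_ke_k$. Evaluating the quadratic form in (6.2) at $e_k$ gives
$$\tau_k'^2\ge e_k^T\Sigma_ke_k\,\frac{C_k}{C_k'}+\sum_{j<k}\tau_j'^2\,e_k^TD_{kj}e_k .$$
All coefficients are nonnegative, and by (6.1) the display becomes an equality when the primes are removed. By induction there is a probability vector $(\pi_k)$, depending on the data only through $\omega$, such that
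$$\tau'^2\ge\tau^2\sum_k\pi_k\frac{C_k}{C_k'}\ge\tau^2\prod_k\Bigl(\frac{C_k}{C_k'}\Bigr)^{\pi_k}.\tag{6.4}$$

Write $A-\nu=b+\eta N$, with $N$ standard normal and independent of the contrasts. Apply Lemma 2.1 with $E=(N,C_0,\dots,C_K)$ and $L=\log g(hN^2)-\sum_k\pi_k\log C_k$. By (6.4), with probability at least $1-\alpha$,
$$\tau^2g(hN^2)\le q_\alpha\bigl(\tau'^2g(hN'^2)\bigr).$$
The Cauchy–Schwarz inequality gives $(b+\eta N)^2\le h\tau^2N^2+\Delta$. Hence, by part 4 of Lemma 3.1, on this event
$$\xi^2R\le\xi^2\tau^2g(hN^2)+\max(\xi^2,3)\Delta\le B^2 .\qquad∎$$

**Example 6.1 (Balanced crossed designs).** Suppose that $\Sigma_k=\theta_kI$ and $\tau^2=\sum_k\theta_k$. Then (6.1) holds with $\tau_k^2=\sum_{j\le k}\theta_j$, and (6.2) reduces to the reference posterior draw $\tau'^2=\sum_k\|Y_k\|^2/C_k'$. This covers every balanced design in which $\tau^2$ is a nonnegative combination of expected mean squares. An instance is the two-way crossed random model with $m_1,m_2\ge2$ levels, with or without interaction. For its grand mean, $h=1/\min(m_1,m_2)$ and $\Delta=0$.

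**Example 6.2 (Unbalanced one-way random effects).** In Example 4.1 allow arbitrary batch sizes $n_i$, not all equal to 1. Let $Y_0$ consist of orthonormal contrasts within batches. Let $Y_1=O^T(\bar X_1,\dots,\bar X_m)^T$, where the $m-1$ columns of $O$ are orthonormal contrasts. Then (6.1) holds with $\tau_0=\sigma$ and $D_{10}=O^T\mathrm{diag}(1-1/n_i)\,O$. For $A=m^{-1}\sum_i\bar X_i$ we may take $h=1/m$, and
$$\Delta=\sup\frac{\bigl(A-\sum_iw_i\bar X_i/\sum_iw_i\bigr)^2}{1-m/\sum_iw_i},\qquad w_i=\frac{\tau^2}{\operatorname{var}\bar X_i}.\tag{6.5}$$
The supremum is over the single ratio $\sigma^2/\tau^2\in(0,1]$. It is finite, because the denominator is of order $\sum_i(w_i-1)$ and the numerator is at most of the order of its square.

Almost surely the draw $\tau'^2$ is the largest root $t$ of
$$Y_1^T(tI-\tau_0'^2D_{10})^{-1}Y_1=C_1'.\tag{6.6}$$
This is the fiducial inversion of Wald's pivot [17], used for approximate confidence intervals by Park and Burdick [12].

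**Example 6.3 (Unbalanced nested random effects).** Let batch $i$ have $J_i$ runs with $n_i$ replicates each, where some $J_i$ and some $n_i$ exceed 1. Let $\tau_0^2$ be the replicate variance and $\tau_1^2$ the sum of the run and replicate variances. Orthonormal contrasts of run means within batch $i$ have variance $\tau_1^2-(1-1/n_i)\tau_0^2$, and
$$\operatorname{var}\bar X_i=\tau^2-(1-1/J_i)\,\tau_1^2-J_i^{-1}(1-1/n_i)\,\tau_0^2 .$$
So (6.1) holds with $K=2$. We may take $A$ and $h$ as in Example 6.2, and $\Delta$ is given by (6.5), with the supremum over two variance ratios.

Unlike a Bonferroni bound, the interval for the unbalanced one-way model is asymptotically exact.

**Corollary 6.1.** *In Example 6.2 let $m\to\infty$ with $d^2\ge0$ and $\sigma^2>0$ fixed. Suppose that the $n_i$ are bounded and that the fraction of batches with $n_i\ge2$ stays away from zero. Then the confidence of (6.3) is at least $1-\alpha$ for every $m$, and tends to $1-\alpha$.*

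*Proof.* The weights in (6.5) depend on $i$ only through $n_i$. Uniformly in the ratio $r\in(0,1]$ over which the supremum runs, the numerator is therefore $O_P(r^2/m)$, and the denominator is at least a multiple of $r$. Hence $\Delta=O_P(1/m)$. Also $g(hN'^2)$ and $R/\tau^2$ are $1+O_P(1/m)$.

Let $\tilde\tau^2$ be the middle term of (6.4). The eigenvalues of $\Sigma_1$ stay in a compact subset of $(0,\infty)$, and $C_k/C_k'=1+O_P(m^{-1/2})$. Expanding the inverse about $\Sigma_1$ shows that, for $t=\tau^2+O_P(m^{-1/2})$, the left side of (6.6) equals
$$C_1'-C_1\Bigl(\frac{t-\tilde\tau^2}{e_1^T\Sigma_1e_1}+O_P(1/m)\Bigr).$$
That left side decreases in $t$ wherever the matrix is positive definite. Hence $\tau'^2=\tilde\tau^2+O_P(1/m)$.

Write (6.3) in the form (2.2), with $R'=\tau'^2g(hN'^2)+\max(1,3/\xi^2)\Delta$. Then
$$\sqrt m\,\log(R'/R)=\sqrt m\sum_k\pi_k\log(C_k/f_k)-\sqrt m\sum_k\pi_k\log(C_k'/f_k)+o_P(1).$$
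Given $\omega$, the two terms on the right are independent and identically distributed. They are asymptotically normal, uniformly in $\omega$, with variance bounded away from zero and infinity. So $p$ is asymptotically uniform, and (2.3) completes the proof. ∎
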